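# Regression with arbitrary data gaps and unknown colored noise: reaching the generalized least squares bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a time series has gaps, the best estimate of a periodic signal depends on the noise power spectral density (PSD) at all frequencies. The KARMA method and its successors fit the PSD to the gapped data, and their precision has been assessed mainly by simulation. We construct an estimator whose precision can be proved for every gap pattern, including patterns from which the PSD cannot be identified. It is exactly unbiased, and it obeys a finite-sample bound on its distance to the generalized least squares estimate that uses the true PSD. The bound is polynomial in the slope of the log-PSD, so it allows exponentially large dynamic ranges. For an analytic PSD the relative excess variance is $1/n$ up to logarithms, where $n$ is an effective number of samples, and we show that $1/n$ cannot be improved. The same bound calibrates the error bar and the detection threshold. We extend the result to power-law spectra of the MICROSCOPE type.

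## I. Introduction

Experiments such as MICROSCOPE and LISA search for weak periodic signals in strongly colored noise, and their records are interrupted. Gaps transfer noise from loud frequency bands to quiet ones. Generalized least squares (GLS) with the true PSD controls this leakage optimally, but the PSD is unknown. We call this ideal estimator the *oracle*.

Baghi et al. [1] approximate the oracle with KARMA, which fits an autoregressive (AR) model to the uninterrupted segments of the record. In their simulations it reduces the error of ordinary least squares (OLS) by a factor of 60. They also note that the segment lengths limit the AR order and that the error bar can be biased.

Later methods use inpainting [2], expectation-maximization with a smoothed periodogram [3], or Bayesian data augmentation [4]. Recent work evaluates the exact likelihood of the surviving samples and studies noise mismodeling through Fisher matrices [5,6]. To our knowledge, none of these works gives a finite-sample bound on the distance to the oracle.

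In statistics, asymptotic efficiency with an unknown PSD is classical for complete records [7,8], and higher-order expansions are known for parametric covariances [9]. With gaps, asymptotic theory covers parametric spectra and masks with limiting second-order statistics [10]. Finite-sample bounds for classical spectral estimators treat complete records [11]. These approaches rest on estimating the noise model consistently, which some masks make impossible.

We show that consistent estimation of the PSD is unnecessary. The argument has two parts. First, a maximum-entropy iteration fits the covariance of the observed samples in a relative, averaged sense, without seriously underestimating the noise in any direction. Second, shifting a signal in frequency commutes with every mask. This symmetry converts the averaged accuracy into accuracy at the signal frequency.

Several ingredients are borrowed. Entropy maximization comes from Burg [12], and the weighted covariance fit from Anderson [13]. Our iteration resembles analytic-center cutting planes [14] and recursive preconditioning [15]. Averaging over frequency shifts underlies covariance tapers in array processing [16]. The symmetry argument for unbiasedness is from Refs. [17,18].

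Section II sets up the problem and Sec. III describes the estimator. Section IV states its guarantees and a lower bound. Section V treats MICROSCOPE-type noise, and Sec. VI discusses limitations. The proofs are in the appendices.

## II. Impact of missing data

### A. Model and benchmark

The observed times form an arbitrary set $O$ of $N$ integers. A random mask independent of the noise is handled by conditioning. Frequencies are in cycles per sample and are taken modulo 1. Define

$$e_f=(e^{2\pi i fk})_{k\in O},\qquad T(h)=\int_{-1/2}^{1/2}h(f)\,e_fe_f^\dagger\,df .$$

Then $T(1)=I$, and $T$ preserves order. In particular, for real $h$ and positive $F$,

$$|h|\le bF\quad\Longrightarrow\quad \|T(F)^{-1/2}T(h)T(F)^{-1/2}\|\le b. \tag{1}$$

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_{\rm F}$ for the Frobenius norm. The letter $C$ denotes universal constants.

The data are

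$$y=A\beta+z,\qquad z\sim\mathcal N(0,\Sigma),\qquad \Sigma=T(S),$$

where $S$ is the true PSD and $A$ is real with $q<N$ independent columns. The target is $\theta=c^T\beta$, with $c\neq0$. A trial spectrum $F$ gives the GLS estimate $v(F)^Ty$ and the nominal variance $\sigma^2(F)$:

$$v(F)=T(F)^{-1}A\,[A^TT(F)^{-1}A]^{-1}c,\qquad \sigma^2(F)=c^T[A^TT(F)^{-1}A]^{-1}c .$$

The oracle is $\theta_*=v(S)^Ty$. Its variance $\sigma^2=\sigma^2(S)$ is the smallest possible for an unbiased estimator.

### B. Noise class and effective sample size

Fix an integer $s\ge1$ and a number $L\ge2$. Let $\mathcal S(s,L)$ be the convex set of positive, even, periodic functions $F$ such that $F^{(s-1)}$ is Lipschitz and, almost everywhere,

$$|F^{(j)}|\le j!\,L^jF,\qquad 1\le j\le s .$$

For $s=1$ this only says that $\log F$ has slope at most $L$. Taylor's theorem gives

$$\Big|F(f+\delta)-\sum_{j<s}\frac{F^{(j)}(f)}{j!}\delta^j\Big|\le (L|\delta|)^s e^{L|\delta|}F(f). \tag{2}$$

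By Cauchy's estimates, a positive analytic PSD belongs to $\mathcal S(s,L)$ for all $s$ with a single $L$. This includes every ARMA spectrum without unit roots. The dynamic range can be exponential in $L$, as for $\exp(b\cos2\pi f)$, where $L=O(b)$.

We assume $S\in\mathcal S(s,L)$ and $S_-\le S\le S_+$, with known positive bounds. These can be very loose, since the error bound involves only the logarithm of $\Lambda+2$, where $\Lambda=\log(S_+/S_-)$.

For a vector $a$, let $|a|_S$ be the infimum of $\sum_j|\mu_j|S(f_j)^{-1/2}$ over finite expansions $a=\sum_j\mu_je_{f_j}$. The *effective sample size* is

$$n=\min\Big\{N,\ \inf_{0\ne a\in{\rm col}A}\frac{a^T\Sigma^{-1}a}{|a|_S^2}\Big\}.$$

Suppose the columns of $A$ are unit-amplitude sinusoids of frequencies $f_1,\dots,f_q$. The Cauchy–Schwarz inequality gives

$$n\ge\min\{N,\lambda_{\min}(\mathcal I)/q\},\qquad \mathcal I_{jl}=\sqrt{S(f_j)S(f_l)}\,(A^T\Sigma^{-1}A)_{jl}. \tag{3}$$

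For the amplitude of one sinusoid this reads $n\ge\min\{N,S(f_1)/\sigma^2\}$. Thus $n$ is of order $N$ whenever the oracle variance is comparable to the complete-data value $2S(f_1)/N$. For a fixed $S$, it is also of order $N$ whenever $\lambda_{\min}(A^TA)$ is.

### C. A mask that defeats the AR fit

Observe the times $6j$ and $6j+2$ for $0\le j<m$, and fit $\cos(2\pi k/6)$. Let $S=(1-\phi^2)/|1-\phi e^{4\pi if}|^2$ with $0<\phi<1$. Its dynamic range is $R=(1+\phi)^2/(1-\phi)^2$.

Only even lags occur, so the data cannot identify the PSD within $\mathcal S(s,L)$. No two samples are adjacent, so KARMA has no usable segment and reduces to OLS.

On the even times the noise is AR(1), and the masked regressor repeats $(1,-\tfrac12,0)$. The mean of this sequence alone gives

$$\lim_{m\to\infty}m\,{\rm Var}_{\rm OLS}\ge\frac{4(1+\phi)}{75(1-\phi)}.$$

The unbiased estimator $\frac{2}{3m}\sum_j(y_{6j}-y_{6j+2})$ has negatively correlated terms, so its variance is at most $8(1-\phi)/(9m)$. Asymptotically, KARMA's variance therefore exceeds $\sigma^2$ by a factor of at least $0.03R$. For the estimator below, this factor tends to 1.

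## III. Maximum-entropy generalized least squares

Choose a failure probability $\alpha\in(0,1)$ and set

$$\ell=\log\frac{4N(\Lambda+2)}{\alpha},\quad t=2L+\ell,\quad \kappa=2L,\quad J=\lceil LN^{1/(2s+1)}\rceil,\quad \rho=4\kappa t\sqrt{sJ}.$$

### A. Step 1: testing a spectrum against the residuals

Let the columns of $Q$ be an orthonormal basis of $({\rm col}A)^\perp$, and put $T_Q(h)=Q^TT(h)Q$. The residuals $Q^Ty$ do not depend on $\beta$.

To a spectrum $F$ we associate a coarse *pilot* $P$. Divide $[0,\frac12]$ into $\lceil L\rceil$ equal cells. On each cell, let $P$ be the smallest number $S_-e^j$, with $j$ an integer, that bounds $F$ from above. Extend $P$ evenly. For $F\in\mathcal S(s,L)$ we have $F\le P\le e^{3/2}F\le5F$.

The pilot whitens the residuals and the trial covariances:

$$\tilde y_P=T_Q(P)^{-1/2}Q^Ty,\qquad \Gamma_P(h)=T_Q(P)^{-1/2}T_Q(h)T_Q(P)^{-1/2}.$$

Let $\mathcal P$ be the space of even functions that are polynomials of degree less than $s$ on each of $J$ equal cells of $[0,\frac12]$. Let $\Pi_P$ be the Frobenius-orthogonal projection onto $\Gamma_P(\mathcal P)$. The misfit of a spectrum $F$ is

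$$\Delta_P(F)=\big\|\Pi_P\big[\Gamma_P(F)-\tilde y_P\tilde y_P^T\big]\big\|_{\rm F}.$$

It is a convex function of $F$.

### B. Step 2: entropy maximization

Start from $\mathcal K_0=\{F\in\mathcal S(s,L):S_-\le F\le S_+\}$. For $i=0,1,\dots$, define

$$F_i=\arg\max_{F\in\mathcal K_i}\int\log F,\qquad \mathcal K_{i+1}=\{F\in\mathcal K_i:\Delta_{P_i}(F)\le\rho\},$$

where $P_i$ is the pilot of $F_i$. The sets are convex and compact in the uniform norm, so the maximizer exists and is unique.

Stop at the first $i$ for which $F_{i+1}\ge F_i/2$ everywhere, and put $\hat S=F_{i+1}$. If $\mathcal K_{i+1}$ is empty, stop with $\hat S=F_i$.

### C. Step 3: regression

Return $\hat\theta=v(\hat S)^Ty$, with error bar $\hat\sigma=\sigma(\hat S)$.

## IV. Theoretical uncertainty and detection

### A. Main result

**Theorem 1.** There is a universal constant $C_*$ with the following property. For any mask and any model matrix, put

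$$x=\frac{sL^2t^2N^{1/(2s+1)}+Lq}{n},\qquad \varepsilon^2=C_*\,s^3L^3\ell\;x^{(2s-1)/(2s+1)}. \tag{4}$$

The estimator $\hat\theta$ is unbiased. If $\varepsilon\le\frac12$, then:

1. With probability at least $1-\alpha$,
$$|\hat\theta-\theta_*|\le\varepsilon\sigma\qquad\text{and}\qquad|\hat\sigma^2/\sigma^2-1|\le\varepsilon .$$
2. The statistic $Z=(\hat\theta-\theta)/\hat\sigma$ satisfies $\sup_u|\Pr(Z\le u)-\Phi(u)|\le\alpha+\varepsilon$, where $\Phi$ is the standard normal distribution function.
3. If $\alpha\le e^{-2L}N^{-4}$, then $\sigma^2\le{\rm Var}\,\hat\theta\le(1+2\varepsilon^2)\sigma^2$.

The mask enters only through $N$ and $n$. No condition is placed on the number, length or position of the gaps. By part 2, a two-sided normal detection threshold has its nominal false-alarm probability to within $2(\alpha+\varepsilon)$.

Three special cases follow, with $\alpha=e^{-2L}N^{-4}$ and $q$ fixed.

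*Analytic PSD.* Take $s=\lceil\log N\rceil$. Since $x\ge1/N$, we have $x^{-2/(2s+1)}\le e$. Hence

$$\varepsilon^2\le C\,s^3L^4\ell\,(sLt^2+q)/n .$$

For fixed $L$ and $\Lambda$ this gives

$${\rm Var}\,\hat\theta=\Big[1+O\Big(\frac{\log^7N}{n}\Big)\Big]\sigma^2, \tag{5}$$

uniformly over masks, as soon as the error term is small.

*Finite smoothness.* For a fixed class and $n$ of order $N$, the relative excess variance is $O(N^{-2s(2s-1)/(2s+1)^2}\log^3N)$.

*No prior information.* Take $s=1$, $L=\log N$ and $S_\pm=N^{\pm1}$. This one estimator is asymptotically efficient for every positive Lipschitz PSD, along every sequence of masks with $n$ of order $N$.

### B. The two estimates behind the theorem

Define $G(F)=\Sigma^{1/2}T(F)^{-1}\Sigma^{1/2}$. It equals $I$ exactly when $F$ reproduces the covariance of the observed samples.

**Lemma 1.** Step 2 stops after at most $50L\Lambda+1$ rounds. With probability at least $1-\alpha/2$,

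$$S\le\kappa\hat S,\qquad \|G(\hat S)-I\|_{\rm F}^2\le C\kappa^2\big(sLt^2N^{1/(2s+1)}+q\big).$$

This bound is small compared with $N$, but it is summed over all directions. It leaves open the possibility that the whole error affects the signal. The next lemma, which is deterministic, excludes this.

**Lemma 2.** Let $S,F\in\mathcal S(s,L)$ satisfy $S\le\kappa F$ and $\|G(F)-I\|_{\rm F}\le r$. For every mask, every vector $a$ and every $0<\tau\le\frac12$,

$$\|(G(F)-I)\Sigma^{-1/2}a\|\le s\Big[2r\sqrt{L/\tau}\;|a|_S+10\kappa\tau^s\|\Sigma^{-1/2}a\|\Big].$$

The idea is that an error affecting one sinusoid must also affect its neighbors in frequency, and the Frobenius norm limits their total.

### C. Lower bound

**Theorem 2.** For all integers $m\ge1$ and $N\ge2m$, there are a mask of $N$ samples, a sinusoidal regressor and two PSDs with the following properties. Both PSDs belong to $\mathcal S(s,2\pi)$ for all $s$, and both give $m\le n\le2m$. Under at least one of them, any given estimator $\tilde\theta$ satisfies, at $\theta=0$,

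$$E(\tilde\theta-\theta_*)^2\ge\frac{\sigma^2}{200\,n}.$$

If $\tilde\theta$ is unbiased, then ${\rm Var}\,\tilde\theta\ge[1+1/(200n)]\sigma^2$ under that PSD.

Thus Eq. (5) is optimal up to logarithms, and $n$ cannot be replaced by $N$ in it.

## V. Application to MICROSCOPE-type noise

The noise model of Ref. [1] is proportional to $1+f_1/f+(f/f_2)^4$, multiplied by a mild control-loop response. The $1/f$ term needs a cutoff $f_c$ to be integrable. Spectra of this kind are Lipschitz and satisfy

$$|S'(f)|\le\frac{\gamma\,S(f)}{\max(|f|,f_c)},\qquad |f|\le\tfrac12, \tag{6}$$

for a fixed $\gamma\ge1$. If the record spans $M$ samples and $f_c$ is of order $1/M$, then $L$ is of order $M$, which is too large for Theorem 1.

Since the theorem tolerates a very large dynamic range, we can cover the singularity with artificial noise. Add to $y$ an independent simulated Gaussian series with PSD

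$$B(f)=B_0e^{-|f|/\omega},\qquad B_0=eS_+/f_c,\qquad \omega=M^{-1/40}.$$

Then apply Sec. III with $s=1$, $L=(\gamma+1)/\omega$, $\alpha=e^{-2L}N^{-4}$ and upper bound $S_++B_0$.

**Proposition 3.** Fix $\gamma$, $q$ and $c_0\in(0,1)$, and let $M\to\infty$. Suppose that Eq. (6) holds, that $N\ge c_0M$, and that $1/f_c$ and $S_+/S_-$ are at most $M^{1/c_0}$. For each mask and PSD there is a set of frequencies of measure $O(M^{-1/80}\log M)$ with the following property. If the regressors are $q$ unit-amplitude sinusoids with frequencies outside this set, and $\lambda_{\min}(\mathcal I)\ge c_0N$, then $\hat\theta$ is unbiased and

$${\rm Var}\,\hat\theta=[1+O(M^{-1/80})]\,\sigma^2,\qquad \sup_u|\Pr(Z\le u)-\Phi(u)|=O(M^{-2/45}).$$

Here $\sigma^2$ is the oracle variance for the original data, without added noise. The exceptional set consists of the frequencies that lose information when the lowest band is drowned, either directly or through aliasing by the mask. Appendix E defines it explicitly, so it can be evaluated from a mask and a noise model.

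## VI. Conclusion and discussion

KARMA showed by simulation that a fitted noise model can approach the GLS precision for particular gap patterns. Theorem 1 gives an estimator that provably does so for every pattern that leaves a large enough effective sample size, with a calibrated error bar. It requires neither uninterrupted segments nor an identifiable PSD. For analytic spectra, Theorem 2 shows that its rate is optimal up to logarithms.

The result has limits. The noise is assumed Gaussian and stationary. The powers of $L$ are not optimized, and we do not claim that the exponents for finite $s$ or in Proposition 3 are sharp. The bounds are not numerically informative at the size of one MICROSCOPE session, and we report no simulations. Finally, the convex problems of Step 2 are assumed to be solved exactly. We bound their number but not their cost, and KARMA's linear running time remains a practical advantage.

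## Appendix A: Proof of Lemma 1

**The maximizer dominates its set.** Let $F\in\mathcal K_i$ and $u=F/F_i$. Differentiating the entropy along the segment from $F_i$ to $F$ gives $\int u\le1$. Since $\log u$ is $2L$-Lipschitz,

$$1\ge\max u\int_{-1/2}^{1/2}e^{-2L|f|}df=\max u\;\frac{1-e^{-L}}{L}.$$

Therefore

$$F\le\kappa F_i\qquad\text{for all }F\in\mathcal K_i. \tag{A1}$$

**Termination.** If round $i$ does not stop, then $u=F_{i+1}/F_i$ is below $\frac12$ somewhere. It is then below $0.65$ on an interval of length $1/(4L)$. Using $\int u\le1$, the entropy decreases by

$$-\int\log u\ge\int(u-1-\log u)\ge\frac{0.08}{4L}=\frac1{50L}.$$

The entropy ranges over an interval of length $\Lambda$, which bounds the number of rounds.

**The true PSD is retained.** The integer levels of a pilot lie between $0$ and $\lceil\Lambda\rceil$, and adjacent levels differ by at most 1. All pilots therefore belong to a deterministic set of at most $(\Lambda+2)3^L$ functions.

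Fix a member $P$ of this set with $S\le\kappa P$. Then $\tilde y_P$ has covariance $\Gamma=\Gamma_P(S)\preceq\kappa I$. Let $E_j$ be an orthonormal basis of $\Gamma_P(\mathcal P)$, which has at most $sJ$ elements. We have

$$\Delta_P(S)^2=\sum_j\xi_j^2,\qquad \xi_j=\tilde y_P^TE_j\tilde y_P-{\rm tr}(E_j\Gamma),$$

and $E\xi_j^2=2\|\Gamma^{1/2}E_j\Gamma^{1/2}\|_{\rm F}^2\le2\kappa^2$.

A quadratic polynomial $\xi$ in Gaussian variables satisfies $\|\xi\|_{L^t}\le(t-1)\|\xi\|_{L^2}$ for $t\ge2$ [19]. Minkowski's inequality then gives $\|\Delta_P(S)\|_{L^t}\le t\kappa\sqrt{2sJ}$. By Markov's inequality,

$$\Pr(\Delta_P(S)>\rho)\le(\sqrt2/4)^t\le e^{-t}.$$

A union bound shows that, with probability at least $1-\alpha/2$, we have $\Delta_P(S)\le\rho$ for all such pilots simultaneously. We work on this event.

If $S\in\mathcal K_i$, then $S\le\kappa P_i$ by (A1), so $S\in\mathcal K_{i+1}$. By induction, $S$ belongs to every set.

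**Accuracy at the last round.** Let $P=P_i$ be the last pilot used. Equation (A1) and the stopping rule give

$$S\le\kappa\hat S,\qquad S,\hat S\le\kappa P,\qquad \hat S\ge P/10 .$$

Both $S$ and $\hat S$ pass the last test, so $\|\Pi_P\Gamma_P(\hat S-S)\|_{\rm F}\le2\rho$.

Put $\eta=(L/J)^s$. Expanding at the cell midpoints and using Eq. (2), we find that $\hat S-S$ differs from an element of $\mathcal P$ by at most $\eta(\hat S+S)\le2\kappa\eta P$. Hence

$$\|\Gamma_P(\hat S-S)\|_{\rm F}\le2\rho+2\kappa\eta\sqrt N. \tag{A2}$$

Define

$$Y=I-T(\hat S)^{-1/2}\Sigma\,T(\hat S)^{-1/2},\qquad V=T(\hat S)^{1/2}Q\,T_Q(\hat S)^{-1/2}.$$

The matrix $V$ has $N-q$ orthonormal columns, and

$$V^TYV=T_Q(\hat S)^{-1/2}T_Q(\hat S-S)\,T_Q(\hat S)^{-1/2}.$$

Since $\hat S\ge P/10$, its Frobenius norm is at most ten times the bound (A2). Since $\|Y\|\le\kappa$, the remaining $q$ rows and columns of $Y$ add at most $2q\kappa^2$ to the squared norm. Finally, $-Y$ and $G(\hat S)-I$ have the same eigenvalues. Thus

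$$\|G(\hat S)-I\|_{\rm F}\le\kappa\big(80t\sqrt{sJ}+20\eta\sqrt N+\sqrt{2q}\big).$$

The lemma follows from $J\le2LN^{1/(2s+1)}$ and $\eta^2N\le N^{1/(2s+1)}$. ∎

## Appendix B: Proof of Lemma 2

Let $D_\delta={\rm diag}(e^{2\pi i\delta k})_{k\in O}$ and $h_\delta(f)=h(f+\delta)$. For every mask,

$$D_\delta e_f=e_{f+\delta},\qquad D_\delta^\dagger T(h)D_\delta=T(h_\delta). \tag{B1}$$

Put $W=\tau/(3L)$ and

$$\psi(\delta)=\Sigma^{1/2}\big[T(F_\delta)^{-1}-T(S_\delta)^{-1}\big]a,\qquad|\delta|\le W .$$

We must bound $\|\psi(0)\|$.

**The function $\psi$ is small on average.** Let $H=(G(F)-I)\Sigma^{-1/2}$. Then

$$\int S(f)\|He_f\|^2df={\rm tr}(H\Sigma H^T)\le r^2 .$$

Since $S(f+\delta)\ge e^{-LW}S(f)$, it follows that

$$\int_{-W}^W\|He_{f+\delta}\|^2d\delta\le e^{LW}r^2/S(f).$$

Expand $a$ in the vectors $e_f$ and apply Minkowski's inequality. This gives

$$\int_{-W}^W\|HD_\delta a\|^2d\delta\le e^{LW}r^2|a|_S^2 .$$

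By (B1),

$$\|HD_\delta a\|=\big\|T(S_\delta)^{1/2}[T(F_\delta)^{-1}-T(S_\delta)^{-1}]a\big\|.$$

Also $\Sigma\preceq e^{LW}T(S_\delta)$, so $\|\psi(\delta)\|^2\le e^{LW}\|HD_\delta a\|^2$. As $LW\le\frac16$,

$$\Big(\frac1{2W}\int_{-W}^W\|\psi\|^2d\delta\Big)^{1/2}\le2r\sqrt{L/\tau}\;|a|_S. \tag{B2}$$

**The function $\psi$ is nearly a polynomial.** Define

$$\Omega(\delta)=T(F)^{-1/2}T(F_\delta)T(F)^{-1/2}.$$

By Eqs. (1) and (2), $\Omega(\delta)$ is within $e^{1/6}(\tau/3)^s$ of a matrix polynomial

$$X(\delta)=I+\sum_{1\le j<s}X_j\delta^j,\qquad\|X_j\|\le L^j .$$

For complex $|\delta|\le1/(3L)$ we have $\|X(\delta)-I\|\le\frac12$, so $\|X(\delta)^{-1}\|\le2$. By Cauchy's estimates, the Taylor coefficients of $X^{-1}$ have norms at most $2(3L)^j$. Its Taylor polynomial of degree $s-1$ therefore has error at most $4\tau^s$ on $[-W,W]$.

On that interval $\|\Omega^{-1}\|\le e^{1/6}$, so

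$$\|\Omega^{-1}-X^{-1}\|\le2e^{1/3}(\tau/3)^s\le\tau^s .$$

Thus $\Omega^{-1}$ is within $5\tau^s$ of a polynomial of degree less than $s$ that agrees with it at $0$. The same holds with $S$ in place of $F$.

Now use $\|\Sigma^{1/2}T(F)^{-1/2}\|^2\le\kappa$. We obtain a vector polynomial $p$ of degree less than $s$ with

$$p(0)=\psi(0),\qquad\|\psi-p\|\le5(\kappa+1)\tau^s\|\Sigma^{-1/2}a\|\quad\text{on }[-W,W]. \tag{B3}$$

Expand $p$ in Legendre polynomials, which are bounded by 1. The Cauchy–Schwarz inequality gives

$$\|p(0)\|^2\le\sum_{j<s}(2j+1)\cdot\frac1{2W}\int_{-W}^W\|p\|^2d\delta=\frac{s^2}{2W}\int_{-W}^W\|p\|^2d\delta .$$

Combining this with (B2) and (B3) proves the lemma. ∎

## Appendix C: Proof of Theorem 1

**Perturbation of the weights.** Write $\Sigma^{-1/2}A=UR_A$, where $U$ has orthonormal columns and $R_A$ is square. Put $\tilde c=R_A^{-T}c$, so that $\|\tilde c\|=\sigma$. With $G=G(F)$, the whitened weights $w(F)=\Sigma^{1/2}v(F)$ and the nominal variance are

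$$w(F)=GU(U^TGU)^{-1}\tilde c,\qquad\sigma^2(F)=\tilde c^T(U^TGU)^{-1}\tilde c .$$

Consequently

$$w(F)-w(S)=(I-UU^T)(G-I)U(U^TGU)^{-1}\tilde c .$$

If $\|(G-I)U\|\le b\le\frac12$, it follows that

$$\|w(F)-w(S)\|\le2b\sigma,\qquad|\sigma^2(F)/\sigma^2-1|\le2b. \tag{C1}$$

Take $C_*$ large, so that $\varepsilon\le\frac12$ implies $x\le1$. Apply Lemma 2 to $a\in{\rm col}A$ with $\tau=\frac12x^{1/(2s+1)}$. On the event of Lemma 1 this gives

$$\|(G(\hat S)-I)U\|\le\varepsilon_0:=C_1sL\,x^{s/(2s+1)},$$

with a universal $C_1\ge1$. For $C_*$ large, $2\varepsilon_0\le\varepsilon$. Equation (C1) then proves the claim about $\hat\sigma$.

**Dependence of the weights on the data.** On the same event, $\hat S$ belongs to the deterministic set

$$\mathcal T=\{F\in\mathcal K_0:\ S\le\kappa F,\ \|(G(F)-I)U\|\le\varepsilon_0\}.$$

Let $\zeta=\Sigma^{-1/2}z$. We bound the Gaussian process

$$\chi(F)=[w(F)-w(S)]^T\zeta/\sigma$$

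uniformly on $\mathcal T$. It vanishes at $S$, its standard deviation is at most $2\varepsilon_0$, and $\chi(\hat S)=(\hat\theta-\theta_*)/\sigma$.

Suppose $F,\tilde F\in\mathcal T$ and $|\log(F/\tilde F)|\le\nu\le\frac13$. Apply (C1) with $(F,\tilde F)$ in place of $(S,F)$ and $b=e^\nu-1\le1.2\nu$. Since $\Sigma\preceq\kappa T(F)$ and $\sigma^2(F)\le2\sigma^2$,

$$\|w(F)-w(\tilde F)\|\le4\sqrt\kappa\,\nu\sigma. \tag{C2}$$

To count spectra at resolution $\nu$, divide $[0,\frac12]$ into $\lceil L(4/\nu)^{1/s}\rceil$ cells. At each midpoint, record to accuracy $\nu/4$ the value of $\log F$ and the numbers $F^{(j)}/(j!L^jF)\in[-1,1]$ for $1\le j<s$. By Eq. (2), two spectra with the same record have logarithms within $\nu$ of each other. The logarithm of the number of records is at most

$$CsL\,\nu^{-1/s}\log[(\Lambda+2)/\nu]. \tag{C3}$$

Dudley's inequality [20] bounds $E\sup|\chi|$ by $C\int_0^{4\varepsilon_0}\sqrt{\log\mathcal N(u)}\,du$. Here $\mathcal N(u)$ is the covering number of $\mathcal T$ in the standard-deviation metric. Insert (C2) and (C3), and use $\sqrt\kappa/\varepsilon_0\le x^{-s/(2s+1)}\le\sqrt N$. The result is

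$$E\sup_{\mathcal T}|\chi|\le C\varepsilon_0\sqrt{sL\ell}\;x^{-1/(4s+2)} .$$

The supremum is a $2\varepsilon_0$-Lipschitz function of $\zeta$. By Gaussian concentration [20], it exceeds its mean by more than $2\varepsilon_0\sqrt{2\log(2/\alpha)}$ with probability at most $\alpha/2$. For $C_*$ large, the sum of these two bounds is at most $\varepsilon$. This proves part 1.

**Unbiasedness.** For any $F\in\mathcal K_0$, the oscillation of $\log(F/S)$ is at most $L$. Since $v(F)$ minimizes the variance under $F$,

$$\|w(F)\|^2\le\max(S/F)\max(F/S)\,\sigma^2\le e^L\sigma^2 .$$

Moreover, $w(F)-w(S)$ is orthogonal to $w(S)$. Hence, on every outcome,

$$|\hat\theta-\theta_*|\le e^{L/2}\sigma\|\zeta\|. \tag{C4}$$

The spectrum $\hat S$ is an even function of $Q^Tz$. The error $\hat\theta-\theta=v(\hat S)^Tz$ is therefore odd in $z$. It is integrable by (C4), so its mean is zero.

**Distribution of $Z$.** Both $\hat\theta-\theta_*$ and $\hat\sigma$ are functions of $Q^Tz$. This vector is independent of $\theta_*$, because $Q^T\Sigma v(S)=0$. Thus

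$$Z=\frac{g+b_1}{\sqrt{1+b_2}},$$

where $g$ is standard normal and independent of $(b_1,b_2)$. By part 1, $|b_1|,|b_2|\le\varepsilon$ with probability at least $1-\alpha$. For such values,

$$|\Phi(u\sqrt{1+b_2}-b_1)-\Phi(u)|\le0.4|b_1|+0.25\,\big|\log\sqrt{1+b_2}\big|\le\varepsilon .$$

This proves part 2.

**Variance.** Independence also gives ${\rm Var}\,\hat\theta=\sigma^2+E(\hat\theta-\theta_*)^2$. The event of part 1 contributes at most $\varepsilon^2\sigma^2$ to the last term. By (C4), the Cauchy–Schwarz inequality and $E\|\zeta\|^4\le3N^2$, its complement contributes at most

$$e^L\sigma^2N\sqrt{3\alpha}\le\sqrt3\,\sigma^2/N\le\varepsilon^2\sigma^2 .$$

This proves part 3. ∎

## Appendix D: Proof of Theorem 2

Observe the pairs $(4j,4j+1)$ for $0\le j<m$, and the single times $4j+1$ for $m\le j<N-m$. The regressor $a_k=\cos(\pi k/2)$ equals 1 at the times $4j$ and 0 at the other observed times. Take the two PSDs

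$$S^{(\pm)}=1\pm2\phi\cos2\pi f,\qquad\phi=1/(4\sqrt m).$$

They lie between $\frac12$ and $\frac32$ and belong to $\mathcal S(s,2\pi)$ for all $s$. The pairs and single samples are mutually independent, so

$$\theta_*^{(\pm)}=\frac1m\sum_{j<m}y_{4j}\mp\phi\,\bar y,\qquad\bar y=\frac1m\sum_{j<m}y_{4j+1},\qquad\sigma^2=\frac{1-\phi^2}m .$$

We have $\frac23\le|a|_S^2\le1$, which gives $m\le n\le2m$.

Let $p_\pm$ be the two densities at $\theta=0$. Their Kullback–Leibler divergence is $2m\phi^2/(1-\phi^2)\le2/15$. By Pinsker's inequality, their total variation distance is at most $0.26$. Under either density $\bar y\sim\mathcal N(0,1/m)$, so $\bar y^2\ge1/(4m)$ with probability above $0.61$. Therefore

$$\sum_\pm E_\pm(\tilde\theta-\theta_*^{(\pm)})^2\ge2\phi^2\int\bar y^2\min(p_+,p_-)\ge2\phi^2\,\frac{0.35}{4m}.$$

One of the two terms is at least $1/(200m^2)\ge\sigma^2/(200n)$.

For fixed $S$, the oracle is the minimum-variance unbiased estimator, so it is uncorrelated with every unbiased estimator of zero of finite variance. An unbiased $\tilde\theta$ thus has variance $\sigma^2+E(\tilde\theta-\theta_*)^2$. ∎

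## Appendix E: Proof of Proposition 3

**The modified PSD is in the class.** For $|f|\le\omega$, Eq. (6) gives $|S'|\le\gamma S_+/f_c\le\gamma B$. For $|f|>\omega$, it gives $|S'|\le\gamma S/\omega$. Since $|B'|\le B/\omega$, we have $S+B\in\mathcal S(1,L)$.

**The added noise occupies few dimensions.** Let $X=T(B)$ and $\omega_1=\omega\log(B_0N/S_-)$. The frequencies $|f|>\omega_1$ contribute at most $S_-$ to ${\rm tr}X$.

Place the time origin at the start of the record, and let $d=\lceil2\pi e^2\omega_1M\rceil$. For $|f|\le\omega_1$, the Taylor polynomial of $e^{2\pi ifk}$ in $k$ of degree $d-1$ has error at most $e^{-d}$ throughout the record. On the orthogonal complement of the polynomials of degree less than $d$, the trace of $X$ is therefore at most

$$S_-+B_0Ne^{-2d}\le2S_- .$$

It follows that the eigenvalues of $X$ beyond the $d$ largest sum to at most $2S_-$.

**Few frequencies lose information.** Define

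$$\mathcal E(f)=S(f)\,e_f^\dagger\big[\Sigma^{-1}-(\Sigma+X)^{-1}\big]e_f\ge0 .$$

Since $\Sigma\succeq S_-I$,

$$\int\mathcal E={\rm tr}[X(\Sigma+X)^{-1}]\le{\rm tr}[X(S_-I+X)^{-1}]\le d+2=O(\omega M\log M).$$

The exceptional set is $\{f:\mathcal E(f)>\sqrt\omega N\}$. By Markov's inequality, its measure is $O(\sqrt\omega\log M)$.

Suppose that the regressor frequencies lie outside this set. Replacing $\Sigma$ by $\Sigma+X$, while keeping the factors $S(f_j)$, decreases $\mathcal I$ by a positive semidefinite matrix. The $j$th diagonal entry of that matrix is at most $\mathcal E(f_j)$, so its norm is at most $q\sqrt\omega N$. Hence

$$\sigma^2\le\sigma^2(S+B)\le\frac{\sigma^2}{1-q\sqrt\omega/c_0}.$$

Since $|a|_{S+B}\le|a|_S$, the effective sample size for $S+B$ is still of order $M$.

In Eq. (4) we now have $t,\ell=O(L)$ and $x=O(L^4M^{-2/3})$. Thus

$$\varepsilon^2=O(L^{16/3}M^{-2/9})=O(M^{-4/45}).$$

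Theorem 1, applied with the PSD $S+B$, gives the proposition. ∎
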